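\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Complete hierarchies of unstable periodic orbits by gluing and crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long unstable periodic orbits (UPOs) of the Kuramoto-Sivashinsky equation can often be found by gluing two shorter ones at a close passage. Beck, Parker and Schneider observed this numerically and took it as evidence for a hierarchy of UPOs. We prove that such a hierarchy exists, determine how much of it gluing reaches, and show that a second operation does exponentially better. For every domain length, all UPOs with condition number below a given bound descend from finitely many seeds. Each step is a matrix-free descent whose basin and rate are independent of the period. We then consider a horseshoe of entropy $h$ on which two orbits may be joined when they share $W$ symbols. Almost no UPO much shorter than $e^{hW/2}$ is a gluing of shorter ones, and seeds of length at most $m$ generate orbits at the growth rate $h(1-W/m)+O(W^{-1}\log W)$. Crossover, which switches between two parents at two different passages, generates every UPO from seeds of length $2W+O(1)$. From the same seeds, gluing yields only about the square root of the number of orbits. The results also apply to the two-dimensional Navier-Stokes equations.
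\end{abstract}

\maketitle

\section{Introduction}

Periodic orbit theory describes a chaotic system through its unstable periodic orbits (UPOs), and relies on long orbits being assembled from short ones \cite{chaosbook}. In the Lorenz equations this hierarchy is visible in the symbolic dynamics \cite{Viswanath}. For a partial differential equation (PDE), a symbolic description is rarely available, and the relations between UPOs have to be discovered along with the orbits.

Loop convergence methods \cite{Lan,Azimi} suit this task, since they accept any closed curve as a guess. Beck, Parker and Schneider \cite{BPS} generated such curves for the Kuramoto-Sivashinsky equation (KSE), first at random in a latent space and then by gluing two known UPOs at their closest passage. At domain length $L=39$, about 74\% of their glued guesses converged. In the hyperchaotic case $L=100$, the figure was 9.8\% for close passages and 3.8\% for randomly selected pairs. Later work has moved the optimization into the latent space \cite{BS}, developed preconditioned Newton-Krylov iterations on loops \cite{LB}, and certified individual orbits found from data \cite{Loh}. Symbolic dynamics has been established with computer assistance for the KSE at one parameter value \cite{WZ} and for Kolmogorov flow \cite{Cadiot}. To our knowledge, it has not been determined which UPOs repeated gluing can reach, or from which seeds.

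We answer this question and improve on gluing. Our first result holds for every $L$: the UPOs whose condition number is at most $K$ are all generated from a finite set, and every step of the construction provably converges (Theorems~\ref{thm:conv} and~\ref{thm:hier}). Every hyperbolic UPO is covered for some $K$. Our main quantitative result (Theorem~\ref{thm:main}) shows that gluing reaches this hierarchy very late. If a junction requires an overlap of $W$ symbols, a typical orbit becomes a gluing of shorter ones only at lengths exponential in $W$. We therefore allow the guess to leave the second parent at a different passage from the one at which it entered. We call this a crossover. It reaches every orbit from length $2W+O(1)$ onwards, which is optimal up to $O(\log W)$.

Several ingredients have a history. Shadowing and the coding of hyperbolic sets by finite graphs are classical \cite{Bowen,Fisher}, also in Banach spaces \cite{SW}. Theorems~\ref{thm:conv} and~\ref{thm:hier} are constructive versions of these ideas in the space of loops. Local time dilation is used in least squares shadowing \cite{Wang}. Reconnecting orbits at close encounters is familiar in semiclassics \cite{Sieber}, where it has been studied on de Bruijn graphs \cite{Gutkin}. Its counterpart for words appears in \cite{Head,Ukkonen}, and growth rates of other string-generating rules are computed in \cite{Farnoud}. Switching between two orbits at two passages has recently been used as a search heuristic in the three-body problem \cite{Catalogue}. What we add is the completeness of these operations for a convergent PDE algorithm, and the sharp separation between them.

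Section~\ref{sec:back} recalls loop methods and fixes the equations. Section~\ref{sec:meth} introduces the iteration and the two operations. Section~\ref{sec:res} treats first arbitrary $L$ and then horseshoes, and section~\ref{sec:concl} discusses the scope of the results. The detailed estimates are in the appendices. We report no computations.

\section{Background}\label{sec:back}

\subsection{Loop convergence methods}

For an evolution equation $u_t=F(u)$, the method of \cite{Azimi} minimizes the mean of $\|u_t-F(u)\|^2$ over loops $u$ and their period $T$. All parts of the loop share one clock, and this slows the method down on long orbits. At a UPO, the variation $v=\varphi(t)u_t$ changes the residual by
\begin{equation}
v_t-F'(u)v=\varphi'(t)\,u_t .
\end{equation}
Taking $\varphi=\cos(2\pi t/T)$ shows that the Hessian has modes of size $O(T^{-2})$ besides the time shift, if the speed $\|u_t\|$ is bounded above and below. We will remove these modes with a local clock.

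\subsection{The Kuramoto-Sivashinsky equation}

As in \cite{BPS}, we consider
\begin{equation}
u_t+uu_x+u_{xx}+u_{xxxx}=0
\end{equation}
for odd, $L$-periodic $u$. We use only that it has the form
\begin{equation}\label{eq:pde}
u_t=F(u)=-Au+f+B_1u+B_2(u,u)
\end{equation}
on a real Hilbert space $H$ with norm $\|\cdot\|$, and the following two properties.

First, $A\ge1$ is self-adjoint, $f\in H$, $B_1:V\to H$ is bounded and linear, and $B_2:V\times V\to H$ is bounded, symmetric and bilinear. Here $V=D(A^{1/2})$, and we write $D=D(A)$ with $\|v\|_D=\|Av\|$.

Second, the semiflow $S^t$ is continuous on a global attractor $\cA$, which is compact in $D$ and on which $u_t$ is bounded in $D$. Consequently $u_{tt}$ is bounded in $H$ on $\cA$, and points of $\cA$ that are close in $H$ are close in $D$.

For the KSE we take $H=L^2$, $A=\partial_x^4+1$, $B_1=1-\partial_x^2$ and $B_2(u,v)=-(uv)_x/2$. The vorticity form of the Navier-Stokes equations on the two-torus, with smooth steady forcing, fits as well, with $A=1-\nu\Delta$. The properties of $\cA$ are standard in both cases \cite{Temam}.

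A solution will always mean a solution in $\cA$ defined for all times. The constants $c,C>0$ depend on the equation, but never on $K$ or on the period.

\section{Methods}\label{sec:meth}

\subsection{A loop iteration with a local clock}

Let $Y=L^2(\R;H)$ and $X=\{v:\ v_t,Av\in Y\}$, with
\[
\|v\|_X^2=\|v_t+Av\|_Y^2=\|v_t\|_Y^2+\|Av\|_Y^2 .
\]
The operator $Q=(\partial_t+A)^{-1}$ is convolution with $e^{-At}1_{t>0}$ and maps $Y$ isometrically onto $X$. Along a curve $U$ we define
\begin{equation}
\cD_Uv=v_t-F'(U)v+\langle v,F(U)\rangle F(U).
\end{equation}
The last term damps the neutral direction along the flow. For $K\ge1$, we call a solution $u$ \emph{$K$-conditioned} if $\inf\|u_t\|\ge1/K$ and $\cD_u:X\to Y$ has an inverse of norm at most $K$.

\begin{lemma}\label{lem:hyp}
Suppose that $\inf\|u_t\|>0$, and that the linearization along $u$ has an invariant splitting $H=E^s\oplus E^u\oplus\R u_t$ with bounded projections and an exponential dichotomy on $E^s\oplus E^u$. Then $u$ is $K$-conditioned, with $K$ depending only on the constants in these assumptions.
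\end{lemma}

This covers every hyperbolic UPO \cite{Henry}, however many unstable directions it has.

Given a loop $U$ of period $\ell$, we look for an orbit $U+v$ traversed at the variable speed $a=1-\langle v,F(U)\rangle$. The residual and the cost are
\begin{align}
R(v)&=(U+v)_t-\bigl(1-\langle v,F(U)\rangle\bigr)F(U+v),\\
J(y)&=\frac12\int_0^\ell\|R(Qy)\|^2\,dt ,
\end{align}
where $y$ is $\ell$-periodic. Note that $R'(0)=\cD_U$. We use gradient descent in $L^2(0,\ell;H)$ with a fixed step,
\begin{equation}\label{eq:iter}
y_0=0,\qquad y_{k+1}=y_k-\eta\nabla J(y_k).
\end{equation}
The iteration is matrix-free, and $Q$ is diagonal in Fourier space. There is no unknown period. If $R(v)=0$ and $a>0$, then $U+v$ is a periodic solution in the time variable $\int a\,dt$.

We call $U$ a \emph{$(K,\delta)$-guess} if on every time interval of length $2C_*K$ some $K$-conditioned solution $u$ satisfies
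\begin{equation}
\|U-u\|_D+\|U_t-u_t\|\le\delta .
\end{equation}
The solution may change from one interval to the next. The constant $C_*$ is fixed in Appendix~\ref{app:conv}. We measure errors in the local norm $|y|=\sup_\tau\|y\|_{L^2(\tau,\tau+1;H)}$.

\begin{theorem}\label{thm:conv}
There is a step size $\eta>0$ with the following property. For every $(K,\delta)$-guess with $\delta\le cK^{-5}$, of any period $\ell$, the iteration \eqref{eq:iter} converges, and
\begin{equation}\label{eq:rate}
|y_k-y_\infty|\le CK^3\delta\,(1-cK^{-2})^k .
\end{equation}
With $v=Qy_\infty$, the loop $U+v$ is a nonconstant periodic orbit, and $\sup\|v\|_V+\sup|a-1|\le CK^3\delta$.
\end{theorem}

Lemma~\ref{lem:hyp} and Theorem~\ref{thm:conv} are proved in Appendix~\ref{app:conv}.

\subsection{Gluing and crossover}

Fix $\tau_0>0$. A \emph{chain} is a cyclic list of arcs $u_j|_{[0,\tau_j]}$ of solutions, with $\tau_j\ge\tau_0$. Its \emph{gap} is $\max_j\|u_j(\tau_j)-u_{j+1}(0)\|$. We turn a chain into a loop by concatenating the arcs and replacing the beginning of each by
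\[
(1-\chi(t))\,u_{j-1}(\tau_{j-1}+t)+\chi(t)\,u_j(t),\qquad 0\le t\le\tau_0 .
\]
Here $\chi$ is a fixed smooth function that equals $0$ near $0$ and $1$ near $\tau_0$. A solution $u$ \emph{$\omega$-shadows} the chain with loop $U$ if $\sup_t\|u(\sigma(t))-U(t)\|\le\omega$ for some increasing homeomorphism $\sigma$ of $\R$.

A \emph{crossover} of two UPOs is a chain made of one arc of each. It follows the first orbit to a close passage, and then the second orbit to another close passage. The \emph{gluing} of \cite{BPS} is the case in which both arcs are closed, so that the two passages coincide.

\begin{proposition}\label{prop:chain}
There is a constant $C_0$ such that the following holds. For each $K$ and $\tau_0$ there is $\omega_0>0$, and for each $\omega\in(0,\omega_0]$ there is $\varepsilon>0$, such that for every chain of $K$-conditioned arcs with gap at most $\varepsilon$:
\begin{enumerate}
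\item the iteration converges at the rate \eqref{eq:rate} to a $C_0K$-conditioned periodic orbit;
\item this orbit $\omega$-shadows the chain, with a clock speed $a\in[1/2,3/2]$;
\item no other orbit $\omega_0$-shadows the chain.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:chain}. The admissible gap does not depend on the number of arcs or on their lengths.

\subsection{Algorithm for generating UPOs}

The search proceeds as follows.
\begin{enumerate}
\item Start from a collection of seed orbits.
\item For each pair of orbits, locate the passages at distance at most $\varepsilon$.
\item For each pair of passages, form the crossovers.
\item Converge them with \eqref{eq:iter}, add the new orbits to the collection, and return to step 2.
\end{enumerate}
No symbolic dynamics has to be known. By part 3 of Proposition~\ref{prop:chain}, a small displacement of a cut does not change the limit, so passages may be sampled on a grid. Step 2 may be done in the latent space of any Lipschitz encoder, followed by a check in physical space, since such an encoder maps close points to close points.

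\section{Results}\label{sec:res}

\subsection{The hierarchy at arbitrary domain length}

\begin{theorem}\label{thm:hier}
Fix $L$, $K$ and a sufficiently small gap $\varepsilon>0$.
\begin{enumerate}
\item[(a)] There is a finite directed graph, whose edges are arcs of solutions, such that the iteration converges from every closed walk. Every $K$-conditioned UPO is obtained in this way.
\item[(b)] There is a finite set of seeds from which every $K$-conditioned UPO is obtained by repeated gluing.
\item[(c)] There is a finite set of seeds from which every $K$-conditioned UPO of period $T$ is obtained in at most $\log_2(1+T)$ generations of crossovers.
\end{enumerate}
All chains used have gap at most $\varepsilon$, all orbits used are $C_0K$-conditioned, and every run converges with a ratio $1-cK^{-2}$. The same holds for any equation of the form \eqref{eq:pde}.
\end{theorem}

In particular, a guess drawn from any probability distribution on the closed walks in (a) succeeds with probability one, whatever its period.

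\begin{proof}
Let $\Omega\subset\cA$ be the union of the $K$-conditioned UPOs. For $r>0$, choose finite $r$-dense sets $\{x_1,\dots,x_N\}\subset\Omega$ and $\Theta\subset[2,4]$. Let $\varrho(r)$ be the sum of $r$ and the largest value of $\|S^\tau x-S^{\tau'}x'\|$ over $x,x'\in\cA$ and $\tau,\tau'\in[0,4]$ with $\|x-x'\|\le r$ and $|\tau-\tau'|\le r$. By compactness, $\varrho(r)\to0$ as $r\to0$. Below, $o(1)$ refers to this limit and is uniform over all walks. We take $\tau_0=1$.

For each $\tau\in\Theta$, draw an edge from $i$ to $j$ if $\|S^\tau x_i-x_j\|\le\varrho(r)$, and attach to it the arc $S^tx_i$, $0\le t\le\tau$. A closed walk $\xi$ is then a chain with gap $o(1)$. For small $r$, Proposition~\ref{prop:chain} gives a $C_0K$-conditioned orbit $\Gamma(\xi)$ that $o(1)$-shadows it.

Let $u$ be a $K$-conditioned UPO of period $T$. If $T<2$, replace $T$ by a multiple in $[2,4)$. Put $n=\lfloor T/2\rfloor$, so that $T/n\in[2,4)$. Round the points $u(kT/n)$ to the $x_i$, and round $T/n$ to $\Theta$. This gives a closed walk $\xi$ of length $n$ that is $o(1)$-shadowed by $u$. By uniqueness, $\Gamma(\xi)=u$, which proves (a).

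Now write a closed walk as $\xi=\alpha\beta$ with $\alpha,\beta$ nonempty. Let $\alpha',\beta'$ be possibly empty walks such that $\alpha\alpha'$ and $\beta\beta'$ are closed. The orbit $\Gamma(\alpha\alpha')$ has an arc of duration at least $1$ that follows $\alpha$ to within $o(1)$, and $\Gamma(\beta\beta')$ has one that follows $\beta$. These arcs form a crossover with gap $o(1)$, which is $o(1)$-shadowed by $\Gamma(\xi)$. By Proposition~\ref{prop:chain}, applied with $C_0K$ in place of $K$, this crossover converges to $\Gamma(\xi)$.

If $n>N$, then $\xi$ visits some vertex twice. After a rotation, $\xi=\alpha\beta$ with both factors closed, and we take $\alpha',\beta'$ empty. Induction on $n$ proves (b), with the closed walks of length at most $N$ as seeds.

For (c), let $\Delta$ be the largest finite distance in the graph. Cut $\xi$ in half and let $\alpha',\beta'$ be shortest return paths. The parents have length at most $\lceil n/2\rceil+\Delta$, which is less than $n$ if $n\ge2\Delta+2$. Each generation halves the excess $n-2\Delta$, up to rounding. After $\lceil\log_2n\rceil$ generations, only closed walks of length at most $2\Delta+1$ remain.
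\end{proof}

The seeds in this proof have length up to the \emph{size} of the graph for gluing, but only up to twice its \emph{diameter} for crossover. We now show that this difference is a property of the two operations.

\subsection{The reach of gluing on a horseshoe}

By a \emph{horseshoe} we mean a compact invariant set on which the assumptions of Lemma~\ref{lem:hyp} hold uniformly, and which has a cross-section with continuous return time whose return map is conjugate to a mixing subshift of finite type. Let $M$ be the transition matrix and $\lambda>1$ its leading eigenvalue. Put $h=\log\lambda$, and choose $g$ such that $M^{g+1}$ has positive entries. From now on, constants may depend on the horseshoe. The \emph{length} of a UPO is its number of returns to the section, as in \cite{BPS}.

A transverse homoclinic orbit to a hyperbolic UPO generates a horseshoe \cite{SW}. Cadiot \cite[Theorem 1.3]{Cadiot} proves that one exists, within a symmetry class, for Kolmogorov flow with force $\sin(4y)e_x$ and viscosity $0.038$. The results below thus hold for this flow without further assumptions, and for the KSE near any transverse homoclinic orbit.

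Let $G_W$ be the graph whose vertices are the admissible words of $W$ symbols and whose edges are those of $W+1$ symbols. UPOs correspond to primitive closed walks in $G_W$, up to rotation. Suppose that a closed walk is, after a rotation, a product $\alpha\beta$. We call it a \emph{gluing at overlap $W$} if $\alpha$ and $\beta$ are closed. We call it a \emph{crossover at overlap $W$} of two closed walks if $\alpha$ runs along the first and $\beta$ along the second.

For $W\ge W_0$, the iteration realizes all these operations. Indeed, cut the parent orbits at the return in the middle of each shared word. At every return along either arc, the itineraries of parent and child agree for at least $W/2-1$ symbols in both directions. The coding and the return time are uniformly continuous. Hence the gap tends to zero as $W\to\infty$, and the child shadows the chain arbitrarily well. Proposition~\ref{prop:chain} applies, with $\tau_0$ the least return time.

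\begin{theorem}\label{thm:main}
For all sufficiently large $W$, the following hold at overlap $W$.

(a) Every closed walk of length $n>m_0=2W+2g+1$ is a crossover of two shorter ones. Every UPO of length $n$ is obtained in at most $\lceil\log_2n\rceil$ generations from the at most $C\lambda^{2W}$ seeds of length at most $m_0$. Conversely, if $2\le2t\le n\le2W-2t$, the fraction of UPOs of length $n$ that are crossovers of two shorter ones is at most $Cn^2\lambda^{-t}$.

(b) Let $f_n$ be the fraction of UPOs of length $n$ that are gluings of two shorter closed walks. For $n\ge4(W+g)$,
\begin{equation}\label{eq:birthday}
f_n\le\frac{Cn^2}{\lambda^{W}},\qquad
1-f_n\le C\exp\Bigl(-\frac{c\,n^2}{W^2\lambda^{W}}\Bigr).
\end{equation}
Gluing needs at least $\exp(c\lambda^{W/2})$ seeds to reach all UPOs. If a UPO is a gluing, then it is also the gluing of two shorter UPOs at their longest overlap.

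(c) Let $m\ge W+g$. Let $N_m(n)$ count the UPOs produced by repeated gluing from seeds of length at most $m$, with total length at most $n$. Then
\begin{equation}\label{eq:growth}
\limsup_{n\to\infty}\left|\frac{\log N_m(n)}{n}-h\Bigl(1-\frac Wm\Bigr)\right|\le\frac{C\log W}{W}.
\end{equation}
\end{theorem}

Any two words of length $W$ can be joined through $g$ further symbols, so $G_W$ has diameter at most $W+g$. The first two claims in (a) therefore follow from the last paragraph of the proof of Theorem~\ref{thm:hier}, with $\Delta=W+g$. The other claims are proved in Appendices~\ref{app:birthday} and~\ref{app:growth}.

Table~\ref{tab} compares the two operations. Its last row is \eqref{eq:growth} with $m=m_0$. From the seeds that give all $e^{hn+o(n)}$ orbits under crossover, gluing gives only about $e^{hn/2}$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Gluing & Crossover\\ \hline\hline
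Onset length & $e^{hW/2+O(\log W)}$ & $2W+O(\log W)$\\
Seeds for all UPOs & $\ge\exp(ce^{hW/2})$ & $\le Ce^{2hW}$\\
Growth rate, $m=m_0$ & $h/2+o(1)$ & $h$\\ \hline
\end{tabular}
\caption{The two operations at overlap $W\to\infty$. The onset length is the length beyond which most UPOs have two shorter parents.}
\label{tab}
\end{table}

A threshold $\varepsilon$ on the distance of a passage corresponds to an overlap of order $\log(1/\varepsilon)$. Since the return map is Lipschitz, points at distance $\varepsilon$ share their next $c\log(1/\varepsilon)$ symbols. By hyperbolicity, an overlap of $C\log(1/\varepsilon)$ symbols contains a passage at distance less than $\varepsilon$. The onset length is therefore at least $\varepsilon^{-c}$ for gluing, and $O(\log(1/\varepsilon))$ for crossover.

\section{Conclusion \& discussion}\label{sec:concl}

The hierarchy suggested by the computations of \cite{BPS} exists at every domain length, in the following sense: each bound on the condition number defines a family of UPOs that descends from finitely many seeds. On a horseshoe, the rule of gluing at the best available passage loses nothing, provided that passages are ranked by their overlap. However, over an exponentially long range of periods, a typical UPO is not a sequence of complete shorter orbits joined at close passages. It is made of \emph{segments} of shorter orbits, and crossover exploits this at the cost of one more passage.

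The results have limits. The gap in Proposition~\ref{prop:chain} depends on the worst conditioning along the parents, and we have not evaluated it at $L=39$ or $L=100$. We therefore make no claim about numerical success rates there. No single $K$ need cover all UPOs of an attractor with tangencies or a varying number of unstable directions. The homoclinic orbits known for the KSE \cite{WZ} have not, to our knowledge, been shown to be transverse, so our unconditional example for Theorem~\ref{thm:main} is Kolmogorov flow. The limitations we prove for gluing concern rules that demand a close passage, and a guess glued at a distant passage may still converge. Finally, the upper bound in \eqref{eq:growth} improves on $h$ only when $m$ is small compared with $W^2/\log W$. For longer seeds, the obstruction is given by \eqref{eq:birthday}.

\appendix

\section{Convergence of the iteration}\label{app:conv}

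\subsection{Proof of Lemma~\ref{lem:hyp}}

Write $q=q_0u_t+q_1$ and $v=\beta u_t+v_1$, with $q_1,v_1\in E^s\oplus E^u$. Since $u_t$ solves the linearized equation, $\cD_uv=q$ is equivalent to
\[
(v_1)_t-F'(u)v_1=q_1,\qquad \beta'+\|u_t\|^2\beta=q_0-\langle v_1,u_t\rangle .
\]
The dichotomy gives a unique solution $v_1\in Y$ of the first equation. The second has a unique solution in $L^2(\R)$, because $\|u_t\|$ is bounded below. Thus $\|v\|_Y$ is bounded by a multiple of $\|q\|_Y$. The terms of $\cD_uv$ other than $v_t+Av$ are bounded by $C\|v\|_V\le\frac12\|Av\|+C\|v\|$. Maximal regularity for $\partial_t+A$ then gives $v\in X$ and $\|v\|_X\le C(\|q\|_Y+\|v\|_Y)$. \qed

\subsection{Patching the inverses}

\begin{lemma}\label{lem:patch}
There are constants $C_*\ge1$ and $C_0\ge2$ such that $\cD_U$ has an inverse of norm at most $C_0K$ for every $(K,\delta)$-guess with $\delta\le c/K$.
\end{lemma}

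\begin{proof}
Put $w=C_*K$. Choose smooth functions $\chi_j$ supported in $[(j-1)w,(j+1)w]$, with $\sum_j\chi_j^2=1$ and $|\chi_j'|\le C/w$. Let $u_j$ be a $K$-conditioned solution that is $\delta$-close to $U$ on this interval, and write $\cD_j=\cD_{u_j}$. On the interval, $\|(\cD_U-\cD_j)v\|\le C\delta\|v\|_D$ pointwise.

Define $Pq=\sum_j\chi_jv_j$, where $v_j=\cD_j^{-1}(\chi_jq)$. At almost every time at most two intervals overlap, so $\|P\|\le CK$. Moreover,
\begin{align*}
\cD_UPq-q&=\sum_j\bigl[\chi_j'v_j+\chi_j(\cD_U-\cD_j)v_j\bigr],\\
P\cD_Uv-v&=\sum_j\chi_j\cD_j^{-1}\bigl[\chi_j(\cD_U-\cD_j)v-\chi_j'v\bigr].
\end{align*}
Both error operators have norm at most $CK(\delta+1/w)$. This is at most $1/2$ if $C_*$ is large and $c$ is small. Hence $\cD_U$ is invertible, and its inverse has norm at most $2\|P\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

We regard periodic functions as functions on $\R$ and use exponential weights, as in the Combes-Thomas argument \cite{CT}. Let $\phi$ be Lipschitz with $|\phi'|\le\gamma\le1/2$. Then
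\begin{equation}\label{eq:conj}
e^\phi Qe^{-\phi}=Q(I-\phi'Q)^{-1},
\end{equation}
which differs from $Q$ by at most $2\gamma$ as a map $Y\to X$. Take $\phi=-|t-\tau|/2$ and use the embedding $X\subset C_b(\R;V)$. It follows that $v=Qy$ satisfies
\begin{equation}\label{eq:local}
\sup\|v\|_V+|Av|+|v_t|\le C|y| .
\end{equation}

Differentiating the residual gives
\begin{multline*}
(R'(v)-\cD_U)z=\langle v,F(U)\rangle F'(U+v)z-2B_2(v,z)\\
+\langle z,F(U)\rangle\bigl(F(U+v)-F(U)\bigr).
\end{multline*}
Let $|y|\le1$ and let $I$ be a unit interval. By \eqref{eq:local}, the first two terms are bounded pointwise by $C|y|\,\|z\|_D$. The third is bounded in $L^2(I;H)$ by $C|y|\sup_I\|z\|$. Summing squares over unit intervals gives $\|R'(v)-\cD_U\|_{X\to Y}\le C|y|$.

Put $\cT(y)=R'(Qy)Q$ and $\cT_0=\cD_UQ$. We have $e^\phi R'(v)e^{-\phi}=R'(v)-\phi'$, so \eqref{eq:conj} yields
\begin{equation}\label{eq:pert}
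\|e^\phi\cT(y)e^{-\phi}-\cT_0\|_{Y\to Y}\le C(\gamma+|y|).
\end{equation}
Replacing $\phi$ by $-\phi$ gives the same bound for the adjoints. Also $\|\cT_0\|\le C$, and $\|\cT_0^{-1}\|\le C_0K$ by Lemma~\ref{lem:patch}. We fix a constant $\eta$ with $\eta\|\cT_0\|^2\le1$ for all guesses. Then
\begin{equation}\label{eq:gap}
\|I-\eta\cT_0\cT_0^*\|\le1-\eta(C_0K)^{-2}.
\end{equation}

Let $r_k=R(Qy_k)$. The operator $\cT(y_k)$ commutes with the shift by $\ell$, and $\nabla J(y_k)=\cT(y_k)^*r_k$. Hence
\begin{equation}\label{eq:rec}
r_{k+1}=\bigl(I-\eta\,\overline{\cT}_k\,\cT(y_k)^*\bigr)r_k ,
\end{equation}
where $\overline{\cT}_k$ is the mean of $\cT$ on the segment from $y_k$ to $y_{k+1}$.

Choose $\gamma=c_1K^{-2}$ with $c_1$ small, and set
\[
\|r\|_*=\sup_\tau\|e^{-\gamma|\cdot-\tau|}r\|_Y .
\]
Then $|r|\le C\|r\|_*$. The initial residual $r_0=U_t-F(U)$ is pointwise at most $C\delta$, so $\|r_0\|_*\le C\delta\gamma^{-1/2}\le CK\delta$.

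If $|y_k|\le\gamma$, then \eqref{eq:pert} gives $|y_{k+1}-y_k|\le C\eta\|r_k\|_*$. If also $|y_{k+1}|\le\gamma$, then \eqref{eq:pert}--\eqref{eq:rec} give
\[
\|r_{k+1}\|_*\le\Bigl(1-\frac{\eta}{2C_0^2K^2}\Bigr)\|r_k\|_* ,
\]
provided that $c_1$ is small enough. The steps therefore sum to at most $CK^3\delta$. This is at most $\gamma$ when $\delta\le cK^{-5}$, so by induction both conditions hold for all $k$.

This proves \eqref{eq:rate} and $R(Qy_\infty)=0$. The bounds on $v$ and $a$ follow from \eqref{eq:local}. The limit is not constant, because $\|U_t\|\ge K^{-1}-\delta$ while $|v_t|\le CK^3\delta$. \qed

\section{Chains and uniqueness}\label{app:chain}

\begin{lemma}\label{lem:unique}
For each $K$ there is $\omega>0$ with the following property. Let $u$ be $K$-conditioned and let $\tilde u$ be a solution. If $\sup_t\|\tilde u(\sigma(t))-u(t)\|\le\omega$ for an increasing homeomorphism $\sigma$, then $\tilde u$ is a time shift of $u$.
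\end{lemma}

\begin{proof}
Here $o(1)$ refers to $\omega\to0$, and $C_K$ may depend on $K$. The function $\theta\mapsto\langle\tilde u(\theta)-u(t),u_t(t)\rangle$ is $o(1)$ at $\theta=\sigma(t)$. Its derivative is at least $1/(2K^2)$ on a neighborhood of $\sigma(t)$ whose size depends only on $K$. It thus has a unique zero $\theta(t)=\sigma(t)+o(1)$ there, and $\theta$ is $C^1$ by the implicit function theorem.

Put $z=\tilde u(\theta)-u$ and $b=\theta'-1$. Then $\langle z,u_t\rangle=0$ and $\sup\|z\|_D=o(1)$. Differentiating the orthogonality relation gives
\[
b\,\langle F(u+z),u_t\rangle=-\langle F(u+z)-F(u),u_t\rangle-\langle z,u_{tt}\rangle ,
\]
so $|b|\le C_K\|z\|_D$. Consequently
\[
z_t-F'(u)z=bu_t+q,\qquad \|q\|\le C_K\|z\|_D^2 .
\]
Let $\beta$ be the bounded solution of $\beta'+\|u_t\|^2\beta=-b$, and put $v=z+\beta u_t$. Then $\cD_uv=q$. Since $z$ is the orthogonal projection of $v$ along $u_t$, we have $\|z\|_D\le C_K\|v\|_D$.

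For $\phi=-|t|/(2K)$, the operator $\cD_u-\phi'$ has an inverse of norm at most $2K$, and it maps $e^\phi v$ to $e^\phi q$. Hence
\[
\|e^\phi Az\|_Y\le C_K\|e^\phi q\|_Y\le o(1)\,\|e^\phi Az\|_Y .
\]
For small $\omega$, this forces $z=0$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Now $o(1)$ refers to $\varepsilon\to0$. A time window of fixed length contains a bounded number of junctions. By uniform continuity of the semiflow on $\cA$, all arcs that contribute to the loop in this window stay within $o(1)$ of the continuation of the earliest one. The same holds in $D$ by compactness, and for the time derivatives by continuity of $F:D\to H$. The loop is therefore a $(K,o(1))$-guess. Theorem~\ref{thm:conv} gives a periodic orbit $\Gamma$ that $o(1)$-shadows it, with clock speed $1+o(1)$.

On a window of fixed length, this change of clock shifts time by $o(1)$. So $\Gamma$, in its own time, is again a $(K,o(1))$-guess. Its speed is at least $1/(2K)$, and Lemma~\ref{lem:patch} shows that it is $C_0K$-conditioned. Finally, let $2\omega_0$ be the constant of Lemma~\ref{lem:unique} for $C_0K$. Any orbit that $\omega_0$-shadows the chain lies within $2\omega_0$ of $\Gamma$ after a time change, and so equals $\Gamma$.
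\end{proof}

\section{Onset lengths}\label{app:birthday}

By the Perron-Frobenius theorem, the entries of $M^k$ are at most $C\lambda^k$, and they are at least $c\lambda^k$ for $k\ge g+1$. The number of $n$-periodic sequences is thus comparable to $\lambda^n$ for large $n$, and at most $Cn\lambda^{n/2}$ of them are not primitive. Up to a constant factor, we may therefore bound fractions of UPOs by fractions of periodic sequences.

\begin{lemma}\label{lem:repeat}
For $n\ge2t$, at most $Cn^2\lambda^{n-t}$ sequences $\xi$ of period $n$ contain the same word of length $t$ at two positions that are distinct modulo $n$.
\end{lemma}

\begin{proof}
Fix the positions $i$ and $i+d$. Then $\xi_k=\xi_{k-d}$ for all $k$ in the window $[i+d,i+d+t)$. Repeated subtraction of $d$ modulo $n$ runs through a residue class modulo $\gcd(n,d)\le n/2$. Such a class does not fit in a window of $t\le n/2$ positions. Every symbol in the window is therefore determined by the $n-t$ symbols outside it, which form an admissible word. There are fewer than $n^2$ choices of positions.
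\end{proof}

\emph{The converse in Theorem~\ref{thm:main}(a).} The longer arc of a crossover has at least $n/2$ steps. It spells a word of at least $n/2+W\ge n+t$ symbols of the child. This word also occurs in a parent of length $p<n$, so its first $t$ symbols reappear $p$ places later. Lemma~\ref{lem:repeat} gives the bound.

\emph{The bounds \eqref{eq:birthday}.} A closed walk is a gluing exactly when it visits some vertex twice. The first bound is thus Lemma~\ref{lem:repeat} with $t=W$.

For the second, choose an $n$-periodic sequence uniformly at random. Consider the $k=\lfloor n/(W+g)\rfloor$ words of length $W$ that start at $0,W+g,2(W+g),\dots$. Condition on all symbols up to the end of one of these words, and suppose that $s$ symbols remain. There are at most $C\lambda^s$ completions. For any admissible word, at least $c\lambda^{s-W}$ completions have it as the next word. Hence all $k$ words are distinct with probability at most
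\[
\prod_{i<k}(1-ci\lambda^{-W})\le\exp\bigl(-ck(k-1)\lambda^{-W}/2\bigr).
\]

\emph{The number of seeds.} For $n=\lfloor c\lambda^{W/2}\rfloor$ with $c$ small, at least half of the UPOs of length $n$ are simple cycles in $G_W$. Gluing preserves the set of edges used, and a closed walk contained in a simple cycle is a repetition of that cycle. Each of these $c\lambda^n/n$ or more orbits must therefore be a seed.

\emph{The longest overlap.} Suppose that a UPO is a gluing. Let $k\ge W$ be the largest length of a word that occurs at two distinct positions modulo $n$. It is finite because the sequence is primitive. Cutting at such a word gives two closed walks in $G_k$. By maximality of $k$, all their edges are distinct. They are therefore primitive, and they share a word of length $k$ but none of length $k+1$. \qed

\section{The growth rate of glued orbits}\label{app:growth}

A closed walk of length $j$ at a given vertex of $G_W$ has $(j-W)_+$ free symbols. The number of such walks is therefore at most $C\lambda^{(j-W)_+}$, and it is at least $c\lambda^{j-W}$ if $j\ge W+g$.

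\subsection{Lower bound}

Glue $k$ closed walks of length $m$ at one fixed vertex. This gives at least $(c\lambda^{m-W})^k$ distinct closed walks of length $km$, and each UPO accounts for at most $km$ of them. Hence
\[
\liminf_{n\to\infty}n^{-1}\log N_m(n)\ge h(1-W/m)-C/m .
\]

\subsection{Upper bound}

A \emph{bracketing} of a closed walk with $n$ steps is a family of nonempty intervals of steps with three properties: it contains the whole walk, any two intervals are nested or disjoint, and each interval is a closed walk. The \emph{children} of an interval are its maximal proper subintervals in the family, and a \emph{leaf} is an interval without children. The \emph{piece} of an interval is the closed walk, possibly empty, that remains when its children are deleted.

Every rotation of a walk obtained by gluing has a bracketing whose pieces have length at most $m$. This follows by induction. A rotation of $\alpha\beta$ arises by inserting one factor into a rotation of the other, and we insert the bracketing along with the factor.

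Such a bracketing may have of order $n$ intervals, which is too many to count directly. Put $s=W/3$. We now also allow pieces of any length that are repetitions of a closed walk of length at most $s$. Among these more general bracketings, choose one with the least number $r$ of intervals. Call an interval \emph{small} if its piece has length at most $s$, and \emph{big} otherwise. Minimality has two consequences.

(i) \emph{A small interval has no small child.} Otherwise we remove the child from the family. The merged piece has length at most $2s\le m$.

(ii) \emph{Two small leaves that are consecutive children of one interval are separated by more than $s$ steps.} Suppose that they have lengths $p,q\le s$ and are separated by $d\le s$ steps. Number the symbols from the start of the first leaf. The stretch $[0,p+W)$ has period $p$, and the stretch $[p+d,p+d+q+W)$ has period $q$. They overlap in $W-d\ge p+q$ symbols. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $p+q$ with periods $p$ and $q$ has period $p_0=\gcd(p,q)$. So the overlap has period $p_0$. As it is at least as long as $p$ and $q$, both stretches and their union have period $p_0$ too.

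We may therefore replace the two leaves by the single interval of steps $[0,p+q)$, which repeats a closed walk of length $p_0\le s$. The $d$ steps after it equal the $d$ steps that separated the leaves, so the piece of the parent is unchanged. This contradicts minimality.

We can now bound $r$. There are at most $n/s$ big intervals. By (i), each small interval that is not a leaf has a big child, so there are at most $n/s$ of these as well. Unless $r=1$, each small leaf has a big parent and falls into one of three classes:
\begin{itemize}
\item it is a first child, which happens at most $n/s$ times;
\item it follows a child that is not a small leaf, which happens at most $2n/s$ times;
\item by (ii), it follows more than $s$ steps of the parent's piece, which happens at most $n/s$ times.
\end{itemize}
Altogether, $r\le6n/s+1=18n/W+1$.

The positions of the brackets can be chosen in at most
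\[
\sum_{r\le18n/W+1}4^r\binom{n+2r}{2r}\le\exp\Bigl(\frac{Cn\log W}{W}+C\log n\Bigr)
\]
ways. Given the brackets, we choose the initial vertex in at most $C\lambda^W$ ways, and then the pieces from the outside inwards. The base vertex of each piece is fixed by the earlier choices. A piece of length $j\le m$ can be chosen in at most
\[
C\lambda^{(j-W)_+}\le C\lambda^{j(1-W/m)}
\]
ways. A longer piece is determined by its base vertex and its period, which leaves at most $s$ choices.

The lengths of the pieces sum to $n$. The number of glued closed walks of length $n$ is therefore at most
\[
C\lambda^W(CW)^{18n/W+1}\,n^C\,e^{Cn\log W/W}\,\lambda^{n(1-W/m)} .
\]
Summing over lengths up to $n$ and taking logarithms gives the upper bound in \eqref{eq:growth}. \qed

\begin{thebibliography}{99}
\bibitem{chaosbook} P. Cvitanovi\'c, R. Artuso, R. Mainieri, G. Tanner and G. Vattay, \emph{Chaos: Classical and Quantum}, ChaosBook.org.
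\bibitem{Viswanath} D. Viswanath, Nonlinearity \textbf{16}, 1035 (2003).
\bibitem{Lan} Y. Lan and P. Cvitanovi\'c, Phys. Rev. E \textbf{69}, 016217 (2004).
\bibitem{Azimi} S. Azimi, O. Ashtari and T. M. Schneider, Phys. Rev. E \textbf{105}, 014217 (2022).
\bibitem{BPS} P. Beck, J. P. Parker and T. M. Schneider, \emph{Data-driven guessing and gluing of unstable periodic orbits}, arXiv:2409.03033.
\bibitem{BS} P. Beck and T. M. Schneider, \emph{Identifying recurrent flows in high-dimensional dissipative chaos from low-dimensional embeddings}, arXiv:2601.01590.
\bibitem{LB} D. Lasagna and T. Burton, \emph{Variational Newton-Krylov descent for periodic orbits of two-dimensional Kolmogorov flow}, arXiv:2611.16512.
\bibitem{Loh} A. Loh and J. D. Mireles James, \emph{Data-driven discovery and rigorous certification of periodic solutions in infinite-dimensional dynamical systems}, arXiv:2611.16706.
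\bibitem{WZ} D. Wilczak and P. Zgliczy\'nski, arXiv:1710.00329 and arXiv:2405.17087.
\bibitem{Cadiot} M. Cadiot, \emph{The Navier-Stokes equations are chaotic}, arXiv:2612.09214.
\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Mathematics 470 (Springer, 1975).
\bibitem{Fisher} T. Fisher, Ergodic Theory Dynam. Systems \textbf{26}, 1491 (2006).
\bibitem{SW} H. Steinlein and H.-O. Walther, J. Dynam. Differential Equations \textbf{2}, 325 (1990); J. K. Hale and X.-B. Lin, Ann. Mat. Pura Appl. \textbf{144}, 229 (1986).
\bibitem{Wang} Q. Wang, R. Hu and P. Blonigan, J. Comput. Phys. \textbf{267}, 210 (2014).
\bibitem{Sieber} M. Sieber and K. Richter, Phys. Scr. \textbf{T90}, 128 (2001).
\bibitem{Gutkin} B. Gutkin and V. Al. Osipov, Nonlinearity \textbf{26}, 177 (2013).
\bibitem{Head} T. Head, Bull. Math. Biol. \textbf{49}, 737 (1987).
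\bibitem{Ukkonen} E. Ukkonen, Theoret. Comput. Sci. \textbf{92}, 191 (1992).
\bibitem{Farnoud} F. Farnoud, M. Schwartz and J. Bruck, \emph{The capacity of string-replication systems}, arXiv:1401.4634.
\bibitem{Catalogue} \emph{A catalogue of over a million periodic orbits of the planar three-body problem}, arXiv:2612.44942.
\bibitem{Temam} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. (Springer, 1997).
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Mathematics 840 (Springer, 1981).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{FW} N. J. Fine and H. S. Wilf, Proc. Amer. Math. Soc. \textbf{16}, 109 (1965).
\end{thebibliography}

\end{document}
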